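# A short proof that special holonomy persists under Ricci-flat deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact manifold, the metrics with holonomy in $SU(n)$, $Sp(n)$, $Spin(7)$ or $G_2$ form a smooth open subset of the Ricci-flat moduli space, and the moduli space of torsion-free structures submerses onto it. We give a short proof of this theorem of Nordström, uniform in the four groups. No unobstructedness theorem is assumed: unobstructedness follows from one estimate, obtained by applying $d$ to the Weitzenböck formula. The $L^2$ inner product on cohomology replaces the slice theorem and the study of isometry groups.

## 1. Statement and context

Let $G$ be $SU(n)$, $Sp(n)$, $Spin(7)$ or $G_2$. Let $M$ be a compact connected oriented manifold of dimension $2n$, $4n$, $8$ or $7$ respectively. A *$G$-structure* is a tuple $\chi$ of forms that is pointwise equivalent, by an oriented linear isomorphism, to the standard tuple
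$$(\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega),\qquad(\omega^I,\omega^J,\omega^K),\qquad\psi,\qquad(\varphi,*\varphi).$$
It determines a metric $m(\chi)=g_\chi$. It is *torsion-free* if it is parallel, and then $g_\chi$ is a *$G$-metric*. The holonomy may be a proper subgroup of $G$.

Let $\mathcal D$ be the group of diffeomorphisms isotopic to the identity. Let $\mathcal M_G$, $\mathcal W_G$ and $\mathcal W_0$ be the quotients by $\mathcal D$ of the spaces of torsion-free $G$-structures, $G$-metrics and Ricci-flat metrics, with their $C^\infty$ topologies. We use two $\mathcal D$-invariants:

- $\wp(\chi)=[\chi]$, the tuple of de Rham classes;
- $q(g)$, the inner product on $H^*(M;\mathbb R)$ given by the $L^2$ product of $g$-harmonic representatives.

**Theorem 1.** *$\mathcal W_G$ is open in $\mathcal W_0$. Both $\mathcal M_G$ and $\mathcal W_G$ are smooth manifolds, and $m:\mathcal M_G\to\mathcal W_G$ is a submersion. The smooth structures are the unique ones for which $\wp$ and $q$ are immersions.*

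In particular, the smooth structure on $\mathcal M_G$ is the usual one.

**Previous work.** Smoothness of $\mathcal M_G$ rests on the unobstructedness theorems of Bogomolov, Tian [Ti], Todorov [To] and Joyce [J]. Goto [G] unified these by a power series construction whose hypotheses are checked for each group; see also [Pa]. Openness is due to Wang [Wa], with Koiso [K] supplying the Kähler case.

Apart from the assertion about $q$, Theorem 1 is Nordström's [N1, Theorem I], whose proof is the simplest I know of. It combines Goto's theorem, Koiso's real analytic premoduli space, a projection between two slices, and a comparison of isometry groups based on Ebin's slice theorem. The later generalisation [AKWW] uses [N1] as an input.

**What is new.** Two short arguments replace those four ingredients.

1. Proposition 4 proves unobstructedness directly, in a gauge that also serves for the Ricci-flat equation.
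2. Lemma 5 shows that $q$ separates nearby deformations, so there is no residual group action to analyse.

The operator $P$ below is, up to sign, the DeTurck-modified velocity of the Ricci-harmonic flow [Dw, FFLMS]. Its symbol and a heat equation for the torsion are computed in [FFLMS]. The principle that obstructions vanish because they are exact goes back to [Ti, To, G]. From [Wa, N1] I keep the use of Chern's observation [C] to lift infinitesimal deformations of the metric. It is reproved in Lemma 2.

Section 5 deduces the asymptotically cylindrical extension [N1, Theorem I′].

**Background used.** We use Hodge theory, elliptic estimates and regularity, and the implicit function theorem. The moduli spaces are Hausdorff because $\mathcal D$ acts properly on metrics [E]; properness is used for nothing else. About $G$ we need only the two facts of linear algebra (A) and (B) below.

## 2. The Weitzenböck formula

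Repeated indices are summed over an orthonormal frame. An endomorphism $a$ of $TM$ acts on covariant tensors as a derivation, with $(a\cdot\alpha)(X)=\alpha(aX)$ on $1$-forms. Variations of $\chi$ are the sections of the bundle $E_\chi=\{a\cdot\chi\}$, and $Dm(a\cdot\chi)=a\cdot g_\chi$.

Parallel transport is isometric, so
$$\nabla_X\chi=T_X\cdot\chi$$
for a unique $1$-form $T$ with values in $\mathfrak g^\perp\subset\mathfrak{so}(TM)$. This is the intrinsic torsion.

**(A)** *The linear map $T\mapsto e^i\wedge(T_i\cdot\chi)=d\chi$ is injective at each point.*

**(B)** *An algebraic curvature tensor with values in $\mathfrak g$ has zero Ricci tensor.*

These are the pointwise facts behind "closed implies parallel" and "parallel implies Ricci-flat". For $G_2$ and $Spin(7)$ see [S, 11.5, 11.8, 12.4, 12.6]. For $SU(n)$, $d\Omega$ determines the Nijenhuis tensor, which with $d\omega$ determines $\nabla\omega$. If $\nabla\omega=0$ at a point, then $\nabla\Omega=i\alpha\otimes\Omega$ there with $\alpha$ real, and $\alpha\wedge\Omega$ determines $\alpha$. Fact (B) holds because the Ricci form is the complex trace of the curvature. The case $Sp(n)$ follows by using its three $SU(2n)$-structures.

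Write $R_{ij}=R(e_i,e_j)$, where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and put
$$\operatorname{Ric}(X)=R(X,e_i)e_i,\qquad(\mathring Ra)(X)=R(X,e_i)\,ae_i .$$
By (B), $\operatorname{Ric}$ is a linear function of the tensors $R_{ij}\cdot\chi$. Hence
$$|\operatorname{Ric}|\le C|\nabla^2\chi|\le C\big(|\nabla T|+|T|^2\big).\tag{1}$$

For any metric, the Weitzenböck formula on forms is
$$\Delta s-\nabla^*\nabla s=-e^j\wedge\iota_{e_i}(R_{ij}\cdot s)=\operatorname{Ric}\cdot s+Ks,\tag{2}$$
where, by the first Bianchi identity,
$$Ks=\tfrac12\,e^j\wedge e^k\wedge\iota_{R_{jk}e_i}\iota_{e_i}s .$$
The second Bianchi identity gives $e^l\wedge(\nabla_lK)s=0$. Therefore
$$d(Ks)=e^l\wedge K(\nabla_ls).\tag{3}$$

Fix a torsion-free $\chi_0$, with metric $g_0$ and operators $\Delta_0$, $K_0$. Put $E=E_{\chi_0}$. We identify symmetric tensors with endomorphisms using $g_0$, so that $Dm(a\cdot\chi_0)=a+a^t$.

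**Lemma 2.** *For every endomorphism $a$,*
$$K_0(a\cdot\chi_0)=-\mathring R(a+a^t)\cdot\chi_0 .$$
*In particular, this vanishes when $a$ is skew.*

*Proof.* Let $b_{ij}X=e^j(X)e_i$, so that $b_{ij}\cdot s=e^j\wedge\iota_{e_i}s$. The curvature tensor $-b_{ij}\otimes R_{ij}$ is symmetric and its second factor lies in $\mathfrak g$. So it equals $\sum c_\mu\,\xi_\mu\otimes\xi_\mu$ with $\xi_\mu\in\mathfrak g$. Thus
$$K_0s=\sum c_\mu\,\xi_\mu\cdot(\xi_\mu\cdot s),\qquad\sum c_\mu\,\xi_\mu a\xi_\mu=\mathring Ra,\qquad\sum c_\mu\,\xi_\mu^2=\operatorname{Ric}=0 .$$
Since $\xi_\mu\cdot\chi_0=0$,
$$K_0(a\cdot\chi_0)=\sum c_\mu[[a,\xi_\mu],\xi_\mu]\cdot\chi_0=-2(\mathring Ra)\cdot\chi_0 .$$
For skew $a$, the first Bianchi identity gives $\mathring Ra=-\frac12R(e_i,ae_i)$. This lies in $\mathfrak g$ and so annihilates $\chi_0$. ∎

Consequently
$$\Delta_0(a\cdot\chi_0)=\big(\nabla^*\nabla a-\mathring R(a+a^t)\big)\cdot\chi_0.\tag{4}$$
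Let $\Delta_L=\nabla^*\nabla-2\mathring R$ act on symmetric tensors, and put
$$\mathcal H=\ker\Delta_0|_{\Gamma(E)},\qquad\mathcal E=\ker\Delta_L .$$
By (4), $Dm\circ\Delta_0=\Delta_L\circ Dm$, and $h\cdot\chi_0\in\mathcal H$ whenever $h\in\mathcal E$. Hence
$$Dm(\mathcal H)=\mathcal E.\tag{5}$$

## 3. The estimate

For a metric $g$, define the DeTurck vector field
$$W(g)=\big(\operatorname{div}g-\tfrac12\,d\operatorname{tr}g\big)^\sharp,$$
with all operations taken with respect to $g_0$. It is linear in $g$ and vanishes at $g_0$. For a $G$-structure $\chi$ and a metric $g$, set
$$P(\chi)=\big(\operatorname{Ric}-(\nabla_iT)_i\big)\cdot\chi-\mathcal L_W\chi,\qquad Q(g)=2\operatorname{Ric}_g-\mathcal L_{W(g)}g .$$
In $P$, the objects $\operatorname{Ric}$, $\nabla$ and $W$ are those of $g_\chi$. Then $P(\chi)$ is a section of $E_\chi$, and $Dm(P(\chi))=Q(g_\chi)$.

Put $N=T_i\cdot(T_i\cdot\chi)$. Differentiating $\nabla_i\chi=T_i\cdot\chi$ and using (2) gives
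$$\begin{aligned}P(\chi)&=\nabla^*\nabla\chi+\operatorname{Ric}\cdot\chi-\mathcal L_W\chi+N\\&=\Delta\chi-K\chi-\mathcal L_W\chi+N.\end{aligned}\tag{6}$$

**Lemma 3.** *$DP_{\chi_0}=\Delta_0$ and $DQ_{g_0}=\Delta_L$.*

*Proof.* Vary $\chi_0$ by $a\cdot\chi_0$, so that the metric varies by $h=a+a^t$. Let $\Gamma$ be the variation of the Levi-Civita connection. It is symmetric, and Koszul's formula gives $\dot W=\Gamma(e_i,e_i)$. Put $c=(\nabla_i\Gamma)(e_i,\cdot)$. Then
$$\begin{aligned}(\nabla^*\nabla\chi)^{\boldsymbol\cdot}&=(\nabla^*\nabla a+c)\cdot\chi_0,\\ (\operatorname{Ric}\cdot\chi)^{\boldsymbol\cdot}&=(\nabla\dot W-c-\mathring Rh)\cdot\chi_0,\\ (\mathcal L_W\chi)^{\boldsymbol\cdot}&=(\nabla\dot W)\cdot\chi_0 .\end{aligned}$$
The first line follows from $(\nabla_X\chi)^{\boldsymbol\cdot}=(\nabla_Xa-\Gamma_X)\cdot\chi_0$. The second follows from $\dot R(X,Y)=(\nabla_X\Gamma)_Y-(\nabla_Y\Gamma)_X$. Since $\dot N=0$, equations (6) and (4) give $DP=\Delta_0$. Applying $Dm$ gives $DQ=\Delta_L$. ∎

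Let $\Pi$ be the pointwise $g_0$-orthogonal projection onto $E$.

**Proposition 4.** *Let $\chi$ be a smooth $G$-structure, sufficiently $C^2$-close to $\chi_0$, with $\Pi P(\chi)\in\mathcal H$. Then $\chi$ is torsion-free and $P(\chi)=0$.*

*Proof.* Put $\varepsilon=\|\chi-\chi_0\|_{C^2}$. Let $\|\cdot\|_k$ be the $L^2$ Sobolev norm of order $k$ for $g_0$. Constants $C$ depend only on $\chi_0$. By (A), $T$ is obtained from $d\chi$ by a bundle map depending smoothly and pointwise on $\chi$. So
$$\|T\|_1\le C\|d\chi\|_1,\qquad\|T\|_{C^1}+\|W\|_{C^1}\le C\varepsilon.\tag{7}$$

Apply $d$ to (6). It commutes with $\Delta$ and $\mathcal L_W$, so (3) gives
$$dP(\chi)-\Delta_0d\chi=(\Delta-\Delta_0)d\chi-e^l\wedge K(T_l\cdot\chi)-\mathcal L_Wd\chi+dN .$$
Each term on the right has $L^2$ norm at most $C\varepsilon\|d\chi\|_2$:

- The second-order operator $\Delta-\Delta_0$ has coefficients of size $O(\varepsilon)$.
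- The map $a\mapsto K(a\cdot\chi)$ on $g_\chi$-skew endomorphisms depends smoothly on the $2$-jet of $\chi$. It vanishes at $\chi_0$ by Lemma 2, so it has norm $O(\varepsilon)$. Apply it to $T_l$ and use (7).
- The last two terms are bounded directly by (7), since $N$ is quadratic in $T$.

The form $d\chi$ is exact, hence orthogonal to $\ker\Delta_0$. Therefore $\|d\chi\|_2\le C\|\Delta_0d\chi\|_0$. For small $\varepsilon$ we absorb the four error terms and obtain
$$\|d\chi\|_2\le C\|dP(\chi)\|_0.\tag{8}$$

Now let $\eta=\Pi P(\chi)\in\mathcal H$. The inverse of $\Pi:E_\chi\to E$ has the form $1+B$ with $\|B\|_{C^1}\le C\varepsilon$, so $P(\chi)=\eta+B\eta$. Since $\eta$ is closed and $\mathcal H$ is finite-dimensional,
$$\|dP(\chi)\|_0=\|d(B\eta)\|_0\le C\varepsilon\|\eta\|_0.\tag{9}$$
Since $\eta$ is coclosed, it is orthogonal to the term $d\iota_W\chi$ of $\mathcal L_W\chi$. By (1) and (7),
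$$\begin{aligned}\|\eta\|_0^2=\langle P(\chi),\eta\rangle_{L^2}&=\big\langle(\operatorname{Ric}-(\nabla_iT)_i)\cdot\chi-\iota_Wd\chi,\ \eta\big\rangle_{L^2}\\&\le C\|d\chi\|_1\|\eta\|_0.\end{aligned}\tag{10}$$
Together, (8)–(10) give $\|d\chi\|_2\le C\varepsilon\|d\chi\|_2$. For small $\varepsilon$ this forces $d\chi=0$. Then $T=0$ by (A), and $\eta=0$ by (10). Thus $P(\chi)=0$. ∎

## 4. Proof of Theorem 1

**Lemma 5.** *The map $q$ is smooth, and $Dq_{g_0}$ is injective on $\mathcal E$.*

*Proof.* The harmonic representative of a class is obtained from a fixed representative by $L^2(g)$-orthogonal projection away from the fixed subspace $\overline{\operatorname{im}d}$. So it depends smoothly on $g$, and its variation is orthogonal to harmonic forms. Hence, for $g_0$-harmonic forms $s,s'$,
$$Dq(h)([s],[s'])=\int_M\big\langle\tfrac12(\operatorname{tr}h)\,s-h\cdot s,\ s'\big\rangle .$$
Suppose $h\in\mathcal E$ and $Dq(h)=0$. The function $\operatorname{tr}h$ is harmonic, hence constant. Taking $s=s'=1$ shows that it is zero.

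By (4), $h\cdot\chi_0$ is harmonic. Taking $s=\chi_0$ and $s'=h\cdot\chi_0$, component by component, gives $h\cdot\chi_0=0$. Applying $Dm$ gives $h=0$. ∎

**Step 1: local models.** Among $C^{2,\alpha}$ structures near $\chi_0$ and $C^{2,\alpha}$ metrics near $g_0$, define
$$\mathcal R=\{\chi:\Pi P(\chi)\in\mathcal H\},\qquad Z=\{g:Q(g)\in\mathcal E\}.$$
The operators $\Delta_0$ and $\Delta_L$ are elliptic and self-adjoint, so their images are complements of $\mathcal H$ and $\mathcal E$. By Lemma 3 and the implicit function theorem, $\mathcal R$ and $Z$ are manifolds with
$$T_{\chi_0}\mathcal R=\mathcal H,\qquad T_{g_0}Z=\mathcal E .$$
Their defining equations are quasilinear and elliptic, with right-hand sides in finite-dimensional spaces of smooth sections. By elliptic regularity, they are smooth families of smooth tensors.

By Proposition 4, every $\chi\in\mathcal R$ is torsion-free and satisfies $Q(g_\chi)=Dm(P(\chi))=0$. So $m$ maps $\mathcal R$ to $Z$, and by (5) it is a submersion at $\chi_0$.

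The derivative of $\wp$ is injective on $\mathcal H$ by Hodge theory. That of $q$ is injective on $\mathcal E$ by Lemma 5. After shrinking $\mathcal R$ and $Z$, we may therefore assume that:

- $m:\mathcal R\to Z$ is a surjective submersion, so $Z$ consists of $G$-metrics;
- $\wp|_{\mathcal R}$ and $q|_Z$ are embeddings.

Because $\wp$ and $q$ are $\mathcal D$-invariant, the continuous maps $\mathcal R\to\mathcal M_G$ and $Z\to\mathcal W_0$ are injective.

**Step 2: gauge fixing.** Let the subscript $\perp$ denote vector fields $L^2(g_0)$-orthogonal to the parallel ones. Integration by parts shows that $W$ takes values in this subspace. The map
$$C^{3,\alpha}_\perp\times C^5\to C^{1,\alpha}_\perp,\qquad(Y,g)\mapsto W\big((\exp Y)^*g\big)$$
is $C^1$ near $(0,g_0)$. Since $g_0$ is Ricci-flat, its derivative in $Y$ there is
$$Y\mapsto W(\mathcal L_Yg_0)=-\nabla^*\nabla Y,$$
which is invertible.

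So for $g$ near $g_0$ there is $f_g=\exp Y(g)$, continuous in $g$, with $f_{g_0}=\mathrm{id}$ and $W(f_g^*g)=0$. This is a quasilinear elliptic equation for $f_g$. If $g$ is smooth, then $f_g$ is smooth and belongs to $\mathcal D$.

If $g$ is Ricci-flat and near $g_0$, then $Q(f_g^*g)=0$, so $f_g^*g\in Z$. If $\chi$ is torsion-free and near $\chi_0$, then $P(f_{g_\chi}^*\chi)=0$, so $f_{g_\chi}^*\chi\in\mathcal R$.

**Step 3: charts.** Let $U$ be a small open neighbourhood of $g_0$ among Ricci-flat metrics. Its image $[U]\subset\mathcal W_0$ is open, and by Step 2 it lies in the image of $Z$. Hence $\mathcal W_G$ is open in $\mathcal W_0$.

Since $Z\to\mathcal W_0$ is injective, the map $g\mapsto f_g^*g$ descends to a continuous inverse $[U]\to Z$. Thus a neighbourhood of $g_0$ in $Z$ is a chart for $\mathcal W_G$. In the same way, a neighbourhood of $\chi_0$ in $\mathcal R$ is a chart for $\mathcal M_G$.

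The transition maps are restrictions of $(q|_{Z'})^{-1}\circ q|_Z$ and $(\wp|_{\mathcal R'})^{-1}\circ\wp|_{\mathcal R}$, so they are smooth. The same formulas give the uniqueness assertion. In these charts $m$ is the submersion $\mathcal R\to Z$. As $\chi_0$ was arbitrary, Theorem 1 is proved. ∎

## 5. The asymptotically cylindrical extension

Now let $G=G_2$ or $Spin(7)$, and let $\chi$ be the defining form, of degree $p=3$ or $4$. Let $M$ be connected, with cylindrical ends $X\times\mathbb R^+$. Metrics, structures and diffeomorphisms are taken to be exponentially asymptotically cylindrical (EAC), with the direct limit topology over decay rates [N2, §3].

As in [N1], we take the smooth structure on the EAC space $\mathcal M_G$ from [N2, Theorem 3.2 and §6] and [N3, §4.3]. Unlike its compact counterpart, it is not reproved here.

**(C)** *$\mathcal M_G$ is a smooth manifold. Every torsion-free structure lies in a family of such structures that gives a chart and is smooth in the weighted norms of some fixed rate. The map*
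$$\wp(\chi)=\big([\chi],[\iota_{\partial_t}\chi_\infty]\big)\in H^p(M)\oplus H^{p-1}(X)$$
*is an immersion, where $\chi_\infty$ is the asymptotic limit.*

**Corollary 6** ([N1, Theorem I′]). *In the EAC setting, $\mathcal W_G$ is open in $\mathcal W_0$, it is a smooth manifold, and $m$ is a submersion.*

The proof needs no deformation theory of EAC Ricci-flat metrics. Its first step is the spinor count of [HHN, Proposition 2.9].

*Proof.* Fix a torsion-free $\chi_0$, its metric $g_0$ and its spin structure. Let $S$ be the real spinor bundle. Let $S^+$ be its positive half in dimension $8$, and $S$ itself in dimension $7$. Write $\mathcal P(g)$ and $\mathcal P^+(g)$ for their spaces of parallel sections. By the spinor description of $G$-structures, the torsion-free structures with metric $g$ and this spin structure form the projective space $F_g=\mathbb P(\mathcal P^+(g))$.

*Counting spinors.* Let $g$ be Ricci-flat and EAC, with limit $dt^2+g_X$. Let $\kappa$ be the dimension of the space of parallel sections of $S|_X$.

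We use Lockhart–McOwen theory [LM]. For small $\delta>0$, the Dirac operator is Fredholm on spinors of size $O(e^{\pm\delta t})$, and the two indices differ by $\kappa$. Harmonic spinors of size $O(e^{\delta t})$ are exponentially asymptotic to parallel ones.

By the Lichnerowicz formula and integration by parts, these harmonic spinors are parallel. So the two kernels are $\mathcal P(g)$ and $0$. By self-adjointness the indices are $\pm\dim\mathcal P(g)$. Hence $\dim\mathcal P(g)=\kappa/2$.

For $g$ near $g_0$, apply Section 4 to each component of $X$. It shows that $g_X$ comes from a torsion-free $SU(3)$- or $G_2$-structure homotopic to the original one. As a bundle with connection, $S|_X$ is therefore $\mathbb R^2\oplus TX$ or $(\mathbb R\oplus TX)^{\oplus2}$. By Bochner's theorem, $\kappa$ depends only on $b^0(X)$ and $b^1(X)$. Thus $\dim\mathcal P(g)$ is constant on an open neighbourhood $U$ of $g_0$ among Ricci-flat EAC metrics.

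*Openness.* Choose finitely many loops at a base point whose $g_0$-holonomies have common fixed space $\mathcal P(g_0)$. For nearby $g$, their common fixed space has no larger dimension and contains $\mathcal P(g)$. So it equals $\mathcal P(g)$.

Thus $\mathcal P(g)$, and with it $\mathcal P^+(g)$, is the kernel of a matrix of constant rank depending smoothly on $g$. After shrinking $U$, orthogonal projection onto this kernel gives diffeomorphisms
$$F_{g_0}\to F_g,\qquad u\mapsto\chi(g,u),\qquad\chi(g_0,u)=u .$$
Parallel transport along the ends is a linear ODE with exponentially decaying coefficients. So $\chi(g,u)$ is EAC and depends continuously on $g$, as do its $u$-derivatives. It also varies smoothly along smooth families. In particular, $[U]\subset\mathcal W_G$.

*Charts.* A parallel form is determined by its limit $\alpha+dt\wedge\beta$, and $\alpha,\beta$ are harmonic on $X$. So $\wp$ embeds $F_{g_0}$. Choose an affine map $\ell$ such that $\lambda=\ell\circ\wp$ gives local coordinates on $F_{g_0}$ centred at $\chi_0$.

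By the implicit function theorem and compactness of $F_{g_0}$, there is an open ball $O$ about $\wp(\chi_0)$ with the following property. After shrinking $U$, each $F_g$ contains exactly one element $\sigma(g)$ with $\wp\in O$ and $\lambda=0$, and this zero of $\lambda|_{F_g}$ is nondegenerate.

This description is $\mathcal D$-invariant, so $\sigma$ descends to a continuous section $[U]\to\mathcal M_G$. Its image $\Sigma$ is the zero set of $\lambda$ in an open subset of $\mathcal M_G$. It is a submanifold, because $\lambda$ already has full rank along each $F_g$.

Along the families in (C), $\wp\circ\sigma\circ m$ is smooth. Since $\wp$ is an immersion, $\sigma\circ m:m^{-1}[U]\to\Sigma$ is smooth. It is a retraction, hence a submersion at $[\chi_0]$. The maps $\sigma:[U]\to\Sigma$ therefore form an atlas, with smooth transitions $\sigma'\circ m|_\Sigma$, in which $m$ is a submersion.

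*Hausdorffness.* Suppose a net $w_i$ converges to both $[g_0]$ and $[g_1]$. Then $\sigma(w_i)\to[\chi_0]$. Passing to a subnet, choose representatives $g_i\to g_1$. Each $F_{g_i}$ is nonempty, so the argument with loops shows that $F_{g_1}$ is nonempty. By the trivialisation near $g_1$ and compactness of $F_{g_1}$, a subnet of $\sigma(w_i)$ converges to a point over $[g_1]$. As $\mathcal M_G$ is Hausdorff, $[g_1]=[g_0]$. ∎

## References

- [AKWW] B. Ammann, K. Kröncke, H. Weiss, F. Witt, *Holonomy rigidity for Ricci-flat metrics*, Math. Z. 291 (2019).
- [C] S.-S. Chern, *On a generalization of Kähler geometry*, in Algebraic Geometry and Topology, Princeton, 1957.
- [Dw] S. Dwivedi, *Ricci-harmonic flow of $G_2$ and Spin(7)-structures*, arXiv:2601.05210.
- [E] D. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970).
- [FFLMS] D. Fadel, U. Fowdar, E. Loubeau, A. Moreno, H. Sá Earp, *Flows of geometric structures II*, arXiv:2607.23231.
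- [G] R. Goto, *Moduli spaces of topological calibrations, Calabi–Yau, hyperKähler, $G_2$ and Spin(7) structures*, Internat. J. Math. 15 (2004).
- [HHN] M. Haskins, H.-J. Hein, J. Nordström, *Asymptotically cylindrical Calabi–Yau manifolds*, J. Differential Geom. 101 (2015); arXiv:1212.6929.
- [J] D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford, 2000.
- [K] N. Koiso, *Einstein metrics and complex structures*, Invent. Math. 73 (1983).
- [LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).
- [N1] J. Nordström, *Ricci-flat deformations of metrics with exceptional holonomy*, Bull. London Math. Soc. 45 (2013); arXiv:1008.0663.
- [N2] J. Nordström, *Deformations of asymptotically cylindrical $G_2$-manifolds*, Math. Proc. Cambridge Philos. Soc. 145 (2008).
- [N3] J. Nordström, *Deformations and gluing of asymptotically cylindrical manifolds with exceptional holonomy*, PhD thesis, Cambridge, 2008.
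- [Pa] G. Papayanov, *Goto's deformation theory of geometric structures, a Lie-theoretical description*, arXiv:1607.07509.
- [S] S. Salamon, *Riemannian Geometry and Holonomy Groups*, Longman, 1989.
- [Ti] G. Tian, *Smoothness of the universal deformation space of compact Calabi–Yau manifolds and its Petersson–Weil metric*, in Mathematical Aspects of String Theory, World Scientific, 1987.
- [To] A. Todorov, *The Weil–Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi–Yau) manifolds I*, Comm. Math. Phys. 126 (1989).
- [Wa] M. Y. Wang, *Preserving parallel spinors under metric deformations*, Indiana Univ. Math. J. 40 (1991).
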